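\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the Landis--Oleinik question: a proof with one Carleman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nguyen's uniqueness theorem and lower bounds for solutions of $|\partial_tu+\dv(A\nabla u)|\le C(|u|+|\nabla u|)$ with at most Gaussian growth. A single Carleman inequality with an explicit weight treats both the whole space and the half-space. One of the original hypotheses on $A$ is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Consider the backward parabolic operator
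\[
Pu=\partial_tu+\dv(A\nabla u),
\]
whose coefficient matrix $A(x,t)=(a^{ij}(x,t))$ is real, symmetric and Lipschitz, with
\begin{equation}\label{ell}
\lambda\,\Id\le A(x,t)\le\lambda^{-1}\Id
\end{equation}
for some $0<\lambda\le1$. Landis and Oleinik \cite{LO} asked whether a bounded solution of $Pu=b\cdot\nabla u+cu$ in $\R^n\times[0,T]$ must vanish if $u(x,0)=O(e^{-|x|^{2+\epsilon}})$ and the coefficients behave well at infinity.

Escauriaza, Kenig, Ponce and Vega \cite{EKPV} gave a positive answer for $A=\Id$ and bounded lower order terms; see \cite{ABG} for singular potentials. Nguyen \cite{N} did so for variable $A$, and also obtained lower bounds for $u(\cdot,0)$. Our purpose is to give a simpler proof of Nguyen's theorems, in the following slightly stronger form.

\begin{thm}\label{T1}
Assume \eqref{ell}. Suppose that for some $C,\epsilon>0$ we have $|\nabla A|\le C\langle x\rangle^{-1-\epsilon}$ and
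\begin{equation}\label{hyp}
|\partial_tA|\le C,\qquad |Pu|\le C(|u|+|\nabla u|),\qquad |u|\le Ce^{C|x|^2}
\end{equation}
in $\R^n\times[0,T]$.
\begin{enumerate}
\item[1.] If $u(x,0)=O(e^{-M|x|^2})$ for every $M>0$, then $u\equiv0$.
\item[2.] If $u\not\equiv0$, there is $M\ge2$ such that
\begin{equation}\label{main}
\int_{B(x,r|x|)}u^2(y,0)\,dy\ge r^{M|x|^2}\qquad\text{for }|x|\ge M,\quad 0<r\le\tfrac12.
\end{equation}
In particular, for $|x|\ge M$,
\[
\int_{B(x,1)}u^2(y,0)\,dy\ge e^{-M|x|^2\log|x|},\qquad
\int_{B(x,|x|/2)}u^2(y,0)\,dy\ge e^{-M|x|^2}.
\]
\end{enumerate}
\end{thm}

In the half-space $\R^n_+=\{x_1>0\}$, decay of $\nabla A$ in the variable $x_1$ is enough.

\begin{thm}\label{T2}
Suppose that \eqref{ell}, \eqref{hyp} and $|\nabla A|\le C\langle x_1\rangle^{-1-\epsilon}$ hold in $\R^n_+\times[0,T]$.
\begin{enumerate}
\item[1.] If $u(x,0)=O(e^{C|x|^2-Mx_1^2})$ for every $M>0$, then $u\equiv0$.
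\item[2.] If $u\not\equiv0$, there is $M\ge2$ such that
\[
\int_{B(Re_1,rR)}u^2(y,0)\,dy\ge r^{MR^2}\qquad\text{for }R\ge M,\quad 0<r\le\tfrac12.
\]
In particular, the integrals over $B(Re_1,1)$ and $B(Re_1,R/2)$ are at least $e^{-MR^2\log R}$ and $e^{-MR^2}$, respectively.
\end{enumerate}
\end{thm}

Solutions are taken to be continuous, with $\partial_tu$, $\nabla u$ and $\nabla^2u$ locally square integrable up to $t=0$. For weak solutions this is standard interior regularity, since $t=0$ is the final time for $P$.

In \cite{N} it is also assumed that $|A(x,t)-A(x,s)|\lesssim\langle x\rangle^{-1}|t-s|^{1/2}$. The proof there compares an upper bound with a lower bound, each obtained in two steps. It uses three Carleman inequalities, a doubling property, chains of balls and a bootstrap on the decay exponent, with two more Carleman inequalities for the half-space. Wu and Zhang \cite{WZ} proved part 1 of Theorem \ref{T1} without the extra assumption. They even allow $|\nabla A|\le E/|x|$ with $E$ small, a case we do not cover. Their proof combines two Carleman inequalities with unique continuation \cite{EF,F}, a lemma of \cite{EFV} and the backward uniqueness theorem of \cite{WZ0}. It does not address part 2.

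We prove part 2 directly, and part 1 follows. The idea is easiest to see for $A=\Id$. Take the Gaussian weight $t^{-\alpha}e^{-|x-Re_1|^2/8t}$, and choose $\alpha=R^2/8\tau$, so that its value at $x=0$ is largest when $t=\tau$. Up to an additive constant, its logarithm is
\[
\frac{2Rx_1-|x|^2}{8t}-\frac{R^2}{8\tau}\Big(\frac\tau t-1-\log\frac\tau t\Big).
\]
For $x_1\le0$ this is at most $-|x|^2/8t$, uniformly in $R$, which beats the growth of $u$ for small times. At $(e_1,\tau)$ it is about $R/4\tau$. So if $u(e_1,\tau)\ne0$ and $R$ is large, the error made by cutting off near $x_1=0$ is negligible, and the Carleman inequality bounds $u(\cdot,0)$ from below near $Re_1$. For variable $A$, we bend the weight near the cutoff hyperplane by a convex function of one variable. Because $|\nabla A|$ is integrable in the normal direction, this function has small slope, and the picture is unchanged.

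The closest earlier argument is that of \cite{EKPV}, from which we take the rescaling about a distant point. Gaussian weights with a convexified time factor and a shifted pole come from \cite{EF,F,EFV}. Comparing the weight where $u\neq0$ with the weight on the cutoff region is the usual route to lower bounds, as in \cite{N,WZ}. Our Carleman inequality is proved by the classical conjugation method, and, as in \cite{N}, we replace a rough multiplier by a smooth one. The simplification comes from the exact choice of $\alpha$ and the convex correction. No unique continuation or backward uniqueness theorem is quoted. In particular, the half-space theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} is recovered along the way.

Theorem \ref{T1} is proved in Section 2, and Section 3 adds the short argument needed for Theorem \ref{T2}. Section 4 contains an energy estimate and the proof of the Carleman inequality.

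\section{Proof of Theorem 1.1}

Until Section 2.4 we treat both theorems together, and $\Omega$ denotes $\R^n$ or $\R^n_+$. A constant is \emph{structural} if it depends only on $n,\lambda,\epsilon,C,T$. The constants implied by $\lesssim$ are structural. We write
\[
I(x,\ell,t)=\int_{B(x,\ell)\cap\Omega}u^2(y,t)\,dy,\qquad \Omega'=\{x:B(x,3)\subset\Omega\}.
\]
The growth hypothesis is used only through the energy bound (see Section 4.1)
\begin{equation}\label{energy}
\int_0^{T/2}\!\!\int_{\Omega'}(u^2+|\nabla u|^2)e^{-3C|x|^2}\,dx\,dt<\infty.
\end{equation}

\subsection{The Carleman inequality}

Let $\eta=\eta(n)<1/100$ be a small positive constant, fixed in Section 4.2. For $k\ge1$ and $0<\delta\le1/9$ put
\[
D=\{y\in\R^n:|y|<2,\ y_1>-1-k^{-1/2}\},\qquad Q=D\times[\delta,10).
\]
Let $g$ be a smooth convex function on $\R$ with
\begin{equation}\label{g}
g=0\text{ on }[-\tfrac12,\infty),\qquad |g'|\le\eta,\qquad 1+g''+|g'''|\le\eta k.
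\end{equation}
Our weight is $e^{k\varphi}$, where
\begin{gather*}
\varphi(y,t)=\gamma h(t)-\frac{\psi(y)}t,\\
\psi(y)=\frac{|y|^2}8-g(y_1),\qquad \gamma=\psi(-e_1),\qquad h(t)=1+4\log\frac{1+t^{-1/2}}2.
\end{gather*}
In $D$ we have $0\le g\le2\eta$ and $\psi\ge0$. Also $1/10\le\gamma\le1/8$, and by the mean value theorem
\begin{equation}\label{psi}
\gamma-\psi(y)=\vartheta\,(y_1+1)-\frac{|y+e_1|^2}8,\qquad \vartheta=\vartheta(y_1)\in[\tfrac15,\tfrac14].
\end{equation}
The function $h$ is decreasing and, since $\log x\le x-1$,
\begin{equation}\label{h}
h(t)\le2t^{-1/2}-1\le1/t,\qquad h(1)=1,\qquad h(9)<-\tfrac12.
\end{equation}

\begin{lem}\label{Carleman}
Let $g$ satisfy \eqref{g}, and let $\tilde A$ be a symmetric Lipschitz matrix on $Q$ with
\begin{equation}\label{A}
\tilde A(0,\delta)=\Id,\qquad|\partial_t\tilde A|\le\eta,\qquad|\nabla\tilde A|\le\eta\,(1+g''(y_1)).
\end{equation}
Put $P_k=k\partial_t+\dv(\tilde A\nabla)$. Then for all $v\in C_c^\infty(Q)$, not necessarily vanishing at $t=\delta$,
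\[
\int_Qt(k^2v^2+|\nabla v|^2)e^{2k\varphi}\lesssim\frac1k\int_Qt|P_kv|^2e^{2k\varphi}+k^2\delta^{-k}\int_{|y|<3\sqrt\delta}v^2(y,\delta)\,dy.
\]
\end{lem}

The proof is in Section 4.2. To apply the lemma, take $x_0\in\Omega$, $0\le s\le T/4$, $R>0$, $0<\tau\le\min\{1,T/40\}$ and a matrix $S$ with $SS^T=A(x_0,s)$. Set $k=R^2/\tau$ and
\begin{equation}\label{scale}
\begin{split}
U(y,t)&=u\big(x_0+RSy,\ s+\tau(t-\delta)\big),\\
\tilde A(y,t)&=S^{-1}A\big(x_0+RSy,\ s+\tau(t-\delta)\big)S^{-T}.
\end{split}
\end{equation}
Then $\lambda^{1/2}|y|\le|Sy|\le\lambda^{-1/2}|y|$, $\tilde A(0,\delta)=\Id$ and $P_kU=R^2Pu$. Hence
\begin{equation}\label{scaled}
|\partial_t\tilde A|\lesssim\tau,\qquad|\nabla\tilde A|\lesssim R|\nabla A|,\qquad|P_kU|\lesssim\tau k|U|+\sqrt{\tau k}\,|\nabla U|.
\end{equation}

\begin{lem}\label{cut}
Suppose that $x_0+RSD\subset\Omega$ and that \eqref{g} and \eqref{A} hold. If $\tau$ is less than a small structural constant, then
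\begin{equation}\label{basic}
\int_{1/2}^1\int_{|y|<1}U^2e^{2k\varphi}\lesssim\delta^{-k}\int_{|y|<3\sqrt\delta}U^2(y,\delta)\,dy+\int_Q(U^2+|\nabla U|^2)e^{-k|y+e_1|^2/360}.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the part of $Q$ where $y_1\le-1$, or $|y|\ge3/2$, or $t\ge9$. Choose $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, $\chi=1$ on $Q\setminus E$, $|\partial_t\chi|\lesssim1$ and $|\nabla\chi|^2+|\nabla^2\chi|\lesssim k$. Put $v=\chi U$. By \eqref{scaled} and $|\nabla\tilde A|\le k$,
\[
k^{-1}|P_kv|^2\lesssim\tau(k^2v^2+|\nabla v|^2)+k^2(U^2+|\nabla U|^2)\mathbf 1_E.
\]
Lemma \ref{Carleman} applies to $v$ by density, and for small $\tau$ the first term on the right is absorbed. After dividing by $k^2$, it remains to check that $\varphi\le-|y+e_1|^2/720$ on $E$.

By \eqref{h}, $\varphi\le(\gamma-\psi)/t$. If $y_1\le-1$, then \eqref{psi} gives $\varphi\le-|y+e_1|^2/80$. If $|y|\ge3/2$, then $\gamma-\psi\le-1/8$, so $\varphi\le-1/80$. If $t\ge9$, then $\varphi\le\gamma h(9)\le-1/20$. Since $|y+e_1|^2\le9$, the claim follows.
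\end{proof}

\subsection{A local estimate}

We first use \eqref{basic} with $g=0$.

\begin{lem}\label{local}
There is a structural $c_0>0$ with the following property. Suppose that $B(x_0,\ell)\subset\Omega$ and that $\ell|\nabla A|\le c_0$ in $B(x_0,\ell)\times[0,T]$. Let $0\le s\le T/4$, $0<r\le1/2$, $0<\tau\le c_0\min\{1,\ell^2\}$ and $k=\lambda\ell^2/(4\tau)$. Then
\begin{equation}\label{loc}
e^{k/8}\inf_{s\le t\le s+\tau}I(x_0,\tfrac{\lambda\ell}4,t)\lesssim r^{-4k}I(x_0,r\ell,s)+\frac1\tau\int_0^{T/2}\!\!\int_{B(x_0,\ell)}(u^2+\ell^2|\nabla u|^2).
\end{equation}
Consequently, for $0\le s\le T/4$, the set where $u(\cdot,s)\ne0$ is either empty or dense in $\Omega$.
\end{lem}

\begin{proof}
Take $g=0$, $R=\sqrt\lambda\,\ell/2$ and $\delta=r^2/4\ge r^4$. By \eqref{scaled}, Lemma \ref{cut} applies if $c_0$ is small. For $|y|\le1/2$ and $1/2\le t\le1$ we have $\varphi\ge\frac18-\frac1{16}=\frac1{16}$. Returning to the original variables in \eqref{basic} gives \eqref{loc}.

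Suppose now that $u(\cdot,s)$ vanishes near $x_0$. Take $\ell=\min\{c_0/C,\operatorname{dist}(x_0,\partial\Omega)/2\}$, and fix $r$ so small that $I(x_0,r\ell,s)=0$. Letting $\tau\to0$ in \eqref{loc} gives $I(x_0,\lambda\ell/4,s)=0$. Thus the interior of the zero set of $u(\cdot,s)$ is closed in $\Omega$, so it is empty or all of $\Omega$.
\end{proof}

\subsection{Lower bound}

Call a unit vector $\nu$ \emph{admissible} if $\Omega=\R^n$, or if $\Omega=\R^n_+$ and $\nu=e_1$. In either case the half-space $\{x\cdot\nu>0\}$ lies in $\Omega$, and $|\nabla A|\le C(x\cdot\nu)^{-1-\epsilon}$ there.

\begin{prop}\label{key}
There are structural constants $L\ge1$ and $T_0\in(0,T/4]$ such that, whenever $u(z,t_0)\ne0$ and $0<t_0\le T_0$, there is $M=M(u,z,t_0)$ with the following property. Let $x_0\in\Omega$, $|x_0|\ge M$ and $0\le s\le t_0/2$. Suppose that $x_0-z$ is a positive multiple of $A(x_0,s)\nu$, where $\nu$ is admissible and $z\cdot\nu\ge L$. Then
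\[
I(x_0,r|x_0|,s)\ge r^{M|x_0|^2}\qquad\text{for }0<r\le\tfrac12.
\]
\end{prop}

\begin{proof}
\emph{First step: coordinates.} In \eqref{scale} take
\[
\delta=(\lambda r/6)^2,\qquad\tau=\frac{t_0-s}{1-\delta}\in[t_0/2,2t_0],
\]
so that $t=1$ corresponds to the time $t_0$. Multiplying $S$ on the right by an orthogonal matrix, we may arrange that $x_0-z=(R-1)Se_1$ with $R>1$. This defines $R$. If $M$ is large, then $\sqrt\lambda\,|x_0|/2\le R\le2|x_0|/\sqrt\lambda$.

Put $\xi=R(y+e_1)$. The original space variable is then
\[
x=x_0+RSy=z+S(\xi-e_1).
\]
Since $Se_1$ is a positive multiple of $SS^T\nu$, we have $S^T\nu=\kappa e_1$ with $\lambda^{1/2}\le\kappa\le\lambda^{-1/2}$. For $y\in D$ we have $\xi_1>-\sqrt\tau\ge-1$. Therefore, if $L$ is large,
\[
x\cdot\nu=z\cdot\nu+\kappa(\xi_1-1)\gtrsim L+|\xi_1|.
\]
Hence $x_0+RSD\subset\Omega'$, and $|\nabla\tilde A|\lesssim R(L+|\xi_1|)^{-1-\epsilon}$ in $Q$.

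\emph{Second step: the choice of $g$.} Fix a smooth function $0\le\zeta\le1$ equal to $1$ on $(-\infty,-3/4]$ and to $0$ on $[-1/2,\infty)$. Define $g$ by $g=0$ on $[-1/2,\infty)$ and
\[
g''(y_1)=\zeta(y_1)\,L^{\epsilon/2}R\,(L^2+\xi_1^2)^{-(1+\epsilon)/2},\qquad\xi_1=R(y_1+1).
\]
Then
\[
|g'|\le\int_\R g''\lesssim L^{-\epsilon/2},\qquad1+g''+|g'''|\lesssim R^2=\tau k,\qquad|\nabla\tilde A|\lesssim L^{-\epsilon/2}(1+g'').
\]
For the last bound, note that where $\zeta\ne1$ we have $\xi_1\ge R/4$, and so $|\nabla\tilde A|\lesssim L^{-\epsilon}$. Thus \eqref{g} and \eqref{A} hold if $L$ is large and $T_0$ is small, and we may use \eqref{basic}.

\emph{Third step: comparison of the two sides.} Below, $K$ denotes constants that may depend on $u,z,t_0$, but not on $x_0,s,\nu,r$. We have $k|y+e_1|^2=|\xi|^2/\tau$ and $|x|^2\le K+2|\xi|^2/\lambda$. For $T_0$ small it follows that
\[
e^{-k|y+e_1|^2/360}\le Ke^{-3C|x|^2}.
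\]
By \eqref{energy}, the last term of \eqref{basic} is at most $KR^2$.

Since $u(z,t_0)\ne0$, there is $\sigma=\sigma(u,z,t_0)\in(0,1/2)$ such that, for large $R$, we have $|U|\ge\sigma$ on the set
\[
|\xi-e_1|\le\sigma,\qquad1-R^{-2}\le t\le1.
\]
This set has measure comparable to $\sigma^nR^{-n-2}$ in the variables $(y,t)$, and it lies in $\{|y|<1\}$ for large $R$. On it $h\ge1$ and $y_1+1\ge1/(2R)$, so by \eqref{psi}
\[
\varphi\ge\gamma-\frac\psi t\ge\frac1{10R}-O(R^{-2})\ge\frac1{20R}.
\]
Taking $T_0\le1/20$, we get $2k\varphi\ge R/(10\tau)\ge R$ there. Since $3R\sqrt{\delta/\lambda}\le r|x_0|$, inequality \eqref{basic} now gives
\[
K^{-1}R^{-n-2}e^R\le\delta^{-k}I(x_0,r|x_0|,s)+KR^2.
\]
For large $R$ this implies $I(x_0,r|x_0|,s)\ge\delta^k$. Finally, $k\le K|x_0|^2$ and $\log(1/\delta)\lesssim\log(1/r)$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem 1.1}

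Part 1 follows from \eqref{main} with $r=1/2$, so we prove part 2. Let $t_*=\inf\{t:u(\cdot,t)\not\equiv0\}<T$. It suffices to treat the case $t_*=0$. Indeed, that case applied to $u(\cdot,t_*+\cdot)$ shows that $u(\cdot,t_*)\not\equiv0$, and by continuity this forces $t_*=0$.

We can therefore choose $t_0\in(0,T_0]$ with $u(\cdot,t_0)\not\equiv0$. By Lemma \ref{local}, within distance $1$ of each of the $2n$ points $\pm\sqrt n\,(L+2)e_j$ we can fix a point $z$ with $u(z,t_0)\ne0$.

Given $x_0\neq0$, let $\nu_0$ be the unit vector in the direction of $A(x_0,0)^{-1}x_0$. One of our $2n$ points satisfies $z\cdot\nu_0\ge L+1$. The unit vector $\nu$ in the direction of $A(x_0,0)^{-1}(x_0-z)$ differs from $\nu_0$ by $O(1/|x_0|)$, so $z\cdot\nu\ge L$ when $|x_0|$ is large. Proposition \ref{key} with $s=0$ gives \eqref{main} at $x_0$. The constant $M$ is independent of $x_0$, because only finitely many points $z$ are used. \qed

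\section{Proof of Theorem 1.2}

In the half-space, Proposition \ref{key} gives the lower bound in the conormal direction $Ae_1$. We move it to the direction $e_1$ by a bounded number of applications of \eqref{loc}. For large $R$ put
\[
\Gamma=\{x:x_1\ge\lambda R/2,\ |x|\le2R/\lambda\},\qquad\ell=\lambda R/4.
\]
The set $\Gamma$ is compact and convex, and it contains $Re_1$. For $x\in\Gamma$ the ball $B(x,\ell)$ lies in $\Omega'$, and $R|\nabla A|\lesssim R^{-\epsilon}$ on it. Call $x\in\Gamma$ \emph{$(K,\sigma)$-good} if
\[
I(x,\lambda\ell/4,s)\ge e^{-KR^2}\qquad\text{for all }0\le s\le\sigma.
\]

\begin{lem}\label{step}
Given $K>0$ and $0<\sigma\le T/4$, there is $K'$ such that, if $R\ge K'$ and $x$ is $(K,\sigma)$-good, then
\[
I(x,r\ell,s)\ge r^{K'R^2}\qquad\text{for }0<r\le\tfrac12,\quad0\le s\le\sigma/2.
\]
In particular, every point of $\Gamma$ within distance $\lambda\ell/8$ of $x$ is $(K'\log(8/\lambda),\sigma/2)$-good.
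\end{lem}

\begin{proof}
Apply \eqref{loc} at $x$. By \eqref{energy}, the space-time integral there is at most $e^{K_0R^2}$, with $K_0$ independent of $x$ and $R$. Fix $\tau\le\min\{c_0,\sigma/2\}$, independent of $R$, so small that $k/8\ge(K+K_0+1)R^2$. The left side of \eqref{loc} is then at least $e^{(K_0+1)R^2}$, so $I(x,r\ell,s)\ge r^{4k}$ for large $R$. This is the first assertion. The second follows by taking $r=\lambda/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part 1 again follows from part 2 with $r=1/2$. As in Section 2.4, we may assume that $u(z,t_0)\ne0$ for some $0<t_0\le T_0$ and some $z$ with $z_1\ge L$.

For large $R$ and $0\le s\le t_0/2$, the map $x\mapsto z+RA(x,s)e_1$ sends $\Gamma$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $x(s)$ satisfies $|x(s)-x(0)|\lesssim Rs$, because $|\partial_tA|\le C$. Proposition \ref{key}, with $\nu=e_1$ and $r=\lambda^3/64$, gives
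\[
I(x(s),\lambda\ell/8,s)\ge e^{-KR^2},
\]
with $K$ independent of $R$ and $s$. Hence $x(0)$ is $(K,\sigma)$-good for some $\sigma>0$ independent of $R$.

Join $x(0)$ to $Re_1$ in $\Gamma$ by steps of length at most $\lambda\ell/8$. The number of steps is bounded in terms of $\lambda$. By Lemma \ref{step}, the point $Re_1$ is good, with constants independent of $R$. One more application of that lemma gives $I(Re_1,rR,0)\ge I(Re_1,r\ell,0)\ge r^{MR^2}$.
\end{proof}

\section{Appendix}

\subsection{The energy bound}

Let $p\in\Omega'$. Take a cutoff $\chi\in C_c^\infty(B(p,2)\times[0,T))$ equal to $1$ on $B(p,1)\times[0,T/2]$. Integrating $\chi^2uPu$ by parts and dropping the term at $t=0$, which has a favorable sign, we find
\[
\iint\chi^2A\nabla u\cdot\nabla u\le-\iint\big(\chi^2uPu+u^2\chi\,\partial_t\chi+2\chi u\,A\nabla u\cdot\nabla\chi\big).
\]
By \eqref{hyp} and the Cauchy--Schwarz inequality, $\iint\chi^2(u^2+|\nabla u|^2)\lesssim e^{2C(|p|+2)^2}$. Summing over a cover of $\Omega'$ by such unit balls, with bounded overlap, gives \eqref{energy}.

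\subsection{Proof of the Carleman inequality}

We prove Lemma \ref{Carleman}, writing $A$ for $\tilde A$. All implied constants here depend only on $n$, and not on $\eta$. Repeated indices are summed, and $\Delta$ is the ordinary Laplacian. Put
\[
\rho=(t+|y|^2)^{1/2}\le4,\qquad\mu=\frac{\rho+g''(y_1)}{300},\qquad\beta=-\gamma th'=\frac{2\gamma}{1+\sqrt t}\le\frac14,
\]
and
\begin{gather*}
b=2A\nabla\psi,\qquad X=t\partial_t+b\cdot\nabla,\qquad H=\psi-A\nabla\psi\cdot\nabla\psi,\qquad W=\beta-H/t,\\
F=\Delta\psi-\mu/2,\qquad m=\dv b-2F.
\end{gather*}

\subsubsection{First step: an identity}

Let $w=e^{k\varphi}v$. Since $\nabla\varphi=-\nabla\psi/t$ and $t(A\nabla\varphi\cdot\nabla\varphi-\partial_t\varphi)=W$, we have
\[
te^{k\varphi}P_kv-\tfrac k2mw=I_1+kI_2,\qquad I_1=t\dv(A\nabla w)+k^2Ww,\qquad I_2=Xw+Fw.
\]
From $4kI_1I_2\le(I_1+kI_2)^2$ it follows that
\begin{equation}\label{upper}
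2\int_Q\frac{I_1I_2}t\le\frac1k\int_Qt|P_kv|^2e^{2k\varphi}+\frac k4\int_Q\frac{m^2w^2}t.
\end{equation}
The left side is the sum of two terms, which we integrate by parts:
\begin{align}
2\int_Q\dv(A\nabla w)\,I_2&=\int_Q\big(q(\nabla w)-2wA\nabla F\cdot\nabla w\big)+\delta\int_{t=\delta}A\nabla w\cdot\nabla w\,dy,\label{id1}\\
2k^2\int_Q\frac{Ww\,I_2}t&=k^2\int_Q\frac{Zw^2}{t^2}-k^2\int_{t=\delta}Ww^2\,dy.\label{id2}
\end{align}
Here
\begin{align*}
q(\xi)&=\big((1+m)A+XA\big)\xi\cdot\xi-2a^{ij}(\partial_ib^l)\xi_j\xi_l,\\
Z&=-t(XW+mW)=-t^2\beta'+XH-H+m(H-t\beta).
\end{align*}
Only first derivatives of $A$ occur.

\subsubsection{Second step: positivity of $q$ and $Z$}

Since $g$ vanishes unless $y_1<-1/2$,
\[
\psi=\frac{|y|^2}8+O(\eta|y|^3),\qquad\nabla\psi=\frac y4+O(\eta|y|^2),\qquad\nabla^2\psi=\frac14\Id-g''e_1\otimes e_1.
\]
For the same reason $\int_0^1g''(\theta y_1)\,d\theta\le2\eta$. Integrating \eqref{A} along the segment from $(0,\delta)$ to $(y,t)$ therefore gives $A=\Id+O(\eta\rho)$. As $t\lesssim\rho$ and $\rho(1+g'')\lesssim\mu$, we obtain
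\[
XA=O(\eta\mu),\qquad\partial_ib^l=2\partial_i\partial_l\psi+O(\eta\mu),\qquad m=\mu+O(\eta\mu).
\]
Hence, for small $\eta$,
\begin{equation}\label{q}
q(\xi)=\mu|\xi|^2+4g''\xi_1^2+O(\eta\mu|\xi|^2)\ge\tfrac12\mu|\xi|^2.
\end{equation}
The same estimates give $H=|y|^2/16+O(\eta\rho|y|^2)$ and
\begin{align*}
XH&=b\cdot\nabla\psi-(\nabla^2\psi)b\cdot b-(XA)\nabla\psi\cdot\nabla\psi\\
&=\frac{|y|^2}{16}+4g''(\partial_1\psi)^2+O(\eta\mu\rho^2).
\end{align*}
Therefore
\[
Z=\frac{\gamma t^{3/2}}{(1+\sqrt t)^2}+4g''(\partial_1\psi)^2+\mu\Big(\frac{|y|^2}{16}-t\beta\Big)+O(\eta\mu\rho^2).
\]
Where $g''\ne0$ we have $|\partial_1\psi|\ge1/8-\eta\ge1/10$. Using also $\gamma\ge1/10$, $\beta\le1/4$ and $t\le10$, we find
\[
Z\ge\frac{t^{3/2}}{200}+\frac{g''}{25}+\frac{\mu\rho^2}{16}-\frac{\mu t}3-O(\eta\mu\rho^2).
\]
If $\rho^2\ge16t$, then $\mu t/3\le\mu\rho^2/48$. Otherwise $\mu t/3\le(4t^{3/2}+10g'')/900$, which is at most the sum of the first two terms. In both cases, for small $\eta$,
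\begin{equation}\label{Z}
Z\ge\mu\rho^2/30.
\end{equation}

\subsubsection{Third step: conclusion}

At $t=\delta$ we have $W\le\frac14-\frac{|y|^2}{20\delta}$, which is negative for $|y|\ge3\sqrt\delta$. Moreover,
\[
2\varphi(y,\delta)\le\tfrac14h(\delta)\le\tfrac14+\tfrac12\log(1/\delta)\le\log(1/\delta).
\]
The boundary term in \eqref{id1} is nonnegative. Thus \eqref{upper}--\eqref{Z} give
\begin{align*}
J:=\int_Q\mu\Big(|\nabla w|^2+\frac{k^2\rho^2w^2}{t^2}\Big)
&\lesssim\frac1k\int_Qt|P_kv|^2e^{2k\varphi}+k^2\delta^{-k}\int_{|y|<3\sqrt\delta}v^2(y,\delta)\,dy\\
&\qquad+\int_Q\Big(|\nabla F||w||\nabla w|+\frac{k\mu^2w^2}t\Big).
\end{align*}
By \eqref{g}, $|\nabla F|+\mu\lesssim1+g''+|g'''|\le\eta k$. Since $t\le\rho^2\lesssim\mu\rho$, this yields
\[
|\nabla F||w||\nabla w|\lesssim\eta\mu\,|\nabla w|\,\frac{k\rho|w|}t,\qquad\frac{k\mu^2w^2}t\lesssim\eta\mu\,\frac{k^2\rho^2w^2}{t^2}.
\]
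The last integral is therefore $O(\eta J)$, and it is absorbed once $\eta=\eta(n)$ is fixed small enough.

Finally, $e^{k\varphi}\nabla v=\nabla w+kw\nabla\psi/t$, while $|\nabla\psi|\lesssim\rho$ and $t\lesssim\rho\lesssim\mu$. Hence
\[
\int_Qt(k^2v^2+|\nabla v|^2)e^{2k\varphi}\lesssim J,
\]
and Lemma \ref{Carleman} follows. \qed

\begin{thebibliography}{99}

\bibitem{ABG} V. Arya, A. Banerjee and N. Garofalo, \emph{Quantitative uniqueness for parabolic equations with singular potentials}, arXiv:2612.19750.

\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. \textbf{41} (2003), 35--60.

\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. \textbf{85} (2006), 205--223.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Decay at infinity of caloric functions within characteristic hyperplanes}, Math. Res. Lett. \textbf{13} (2006), 441--453.

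\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{Backward uniqueness for the heat operator in half-space}, Algebra i Analiz \textbf{15} (2003), no.~1, 201--214.

\bibitem{F} F. J. Fern\'andez, \emph{Unique continuation for parabolic operators II}, Comm. Partial Differential Equations \textbf{28} (2003), 1597--1604.

\bibitem{LO} E. M. Landis and O. A. Oleinik, \emph{Generalized analyticity and some related properties of solutions of elliptic and parabolic equations}, Russian Math. Surveys \textbf{29} (1974), 195--212.

\bibitem{N} T. A. Nguyen, \emph{On a question of Landis and Oleinik}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2875--2899; arXiv:0711.0965.

\bibitem{WZ0} J. Wu and L. Zhang, \emph{Backward uniqueness for parabolic operators with variable coefficients in a half space}, arXiv:1306.3322.

\bibitem{WZ} J. Wu and L. Zhang, \emph{Landis--Oleinik conjecture in the exterior domain}, arXiv:1509.08904.

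\end{thebibliography}

\end{document}
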